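# Phase separation in traffic flows with backward reference, away from the critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jam fronts in optimal velocity models with backward reference are constructed rigorously, without an expansion about the critical point. A hidden comparison principle gives a kink and an antikink of common speed at every subcritical sensitivity, when the backward reference is additive of any strength, or multiplicative and weak. At small sensitivity the pair is obtained without this restriction, and an explicit quadratic decides the stability of the jam on a long ring. For the parameter of Hayakawa and Nakanishi this jam is unstable, although both of its phases are linearly stable.

&nbsp;

A line of cars, like a column of grains in a pipe, is a driven dissipative system which can split into a dense and a dilute phase. No free energy is available to locate the two phases. They are selected by the requirement that the two interfaces of a jam travel together. It is therefore natural to ask for which parameters such a pair of interfaces exists.

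We study this question for the model

$$\ddot x_n=a[F(h_n,h_{n-1})-\dot x_n],\qquad h_n=x_{n+1}-x_n, \tag{1}$$

$$F(h,h')=\alpha u(h)-\beta u(h')-\gamma u(h)u(h'),\qquad u(h)=\tanh(h-2), \tag{2}$$

where $a>0$ is the sensitivity. Throughout, $\beta,\gamma\ge0$, $\alpha>\beta$ and $2\gamma\le\alpha-\beta$. A constant added to $F$ only changes the frame of reference. Thus the backward reference model of Hayakawa and Nakanishi (HN) [1], $F=[u(h)+\tanh2][1+f_0(1-u(h'))]$, is the case

$$\alpha=1+f_0,\qquad \beta=f_0\tanh2,\qquad \gamma=f_0,\qquad 0\le f_0\le f_*\equiv\frac1{1+\tanh 2}. \tag{3}$$

Their explicit calculation uses $f_0=f_*$. The case $\beta=\gamma=0$ is the optimal velocity (OV) model [2], and $\gamma=0$ is the additive backward-looking model of Nakayama, Sugiyama and Hasebe [3].

Komatsu and Sasa [4] described the OV jam near the critical point by a perturbed modified Korteweg–de Vries kink. HN [1] found that the backward reference makes the kink and the antikink asymmetric, and they later refined the selection of the pair on a ring [5]. These are formal expansions about the critical point. In the opposite limit, Sugiyama and Yamada [6] solved the OV model with a step function. Ikeda and Miyaji [7] recently proved that fronts and periodic waves exist for sufficiently steep OV functions, without backward reference. Fluid versions of the OV model are treated in [8]. We know of no existence proof for the fronts of (1) with backward reference.

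This Letter gives such a proof. For a large class of models it covers the whole interval between zero and the critical sensitivity. We also determine when the fully developed jam is stable.

We begin with the uniform flow. Put

$$W(h)=F(h,h),\qquad S=\alpha+\beta,\qquad b(h)=\frac{\beta+\gamma u(h)}S .$$

The function $b$ is the backward share of the driver's response. It lies between $b_\pm=(\beta\pm\gamma)/S$. The slope $W'=S(1-2b)u'$ is positive and strictly log-concave as a function of $u$. Hence it increases to a maximum $c_0=W'(h_c)$ and then decreases. As in [1], the flow with headway $h$ is linearly unstable exactly below the neutral curve $a_n(h)$, and the critical point is $(a_c,h_c)$, where

$$a_n(h)=\frac{2W'(h)^2}{Su'(h)},\qquad a_c=a_n(h_c)=c_0\mu_c,\qquad \mu_c=2[1-2b(h_c)]. \tag{4}$$

A *kink* is a solution $h_n=H(n+ct)$, $\dot x_n=v(n+ct)$, with $c>0$ and $v$ bounded, such that $H(\pm\infty)=h_\pm$ and $h_-<h_+$. For an *antikink* the limits are exchanged. A *pair* consists of a kink and an antikink with the same $c$, $h_-$ and $h_+$. It is *monotone* if both profiles are. We write

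$$\omega=(1-b)e^{-\mu}-b,\qquad \chi=\frac{\mu-2+(\mu+2)e^{-\mu}}8,\qquad \Theta(\mu,b)=1-2b+(1-b)\chi+\frac\omega2 . \tag{5}$$

**Theorem 1.**

(i) *Suppose that some $\mu_*>0$ satisfies*

$$b_+\le\frac1{1+e^{\mu_*}},\qquad \Theta(\mu_*,b_-)<\mu_*\Big(\frac12-\frac{b_+-b_-}3\Big). \tag{6}$$

*Then a monotone pair exists for every $0<a<a_c$, with $a/\mu_*<c<c_0$. Condition (6) holds for the HN model with $f_0\le1/24$. For any $\alpha>\beta\geq 0$ it holds when $\gamma$ is zero or sufficiently small.*

(ii) *If $\gamma=0$, a monotone pair exists if and only if $a<a_c=2(\alpha-\beta)^2/(\alpha+\beta)$.*

(iii) *Even without (6), each $c$ slightly below $c_0$ is the speed of a monotone pair for some $a$, and $(a,h_-,h_+)\to(a_c,h_c,h_c)$ as $c\to c_0$.*

To state the result for small $a$, let $\psi(\mu)=\mu-1+e^{-\mu}$, and define $P$, $Q$ and $\mu_0>0$ by

$$P=\frac{\alpha+\gamma}{\alpha-\beta},\qquad Q=\frac{\alpha-\gamma}{\alpha-\beta},\qquad \frac{1-e^{-\mu_0}}{\mu_0}=\frac{S}{2\alpha}. \tag{7}$$

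The last equation is equivalent to $(P+Q)\psi_0=\mu_0$, where $\psi_0=\psi(\mu_0)$. With $p=1-1/P$ and $q=1-1/Q$, set

$$\Gamma(\lambda)=\frac{(p\lambda-e^{-\mu_0})(q\lambda-e^{-\mu_0})}{(1-e^{-\mu_0})^2},\qquad \|\Gamma\|=\max_{|\lambda|=1}|\Gamma(\lambda)|. \tag{8}$$

**Theorem 2.** *Condition (6) is not needed for the following statements.*

(i) *A pair exists for every sufficiently small $a$, and as $a\to0$,*

$$a/c\to\mu_0,\qquad a(h_\pm-2)\to\pm2(\alpha\mp\gamma)\psi_0 . \tag{9}$$

*Both plateaus are linearly stable. If $p>e^{-\mu_0}$, the kink overshoots $h_+$.*

(ii) *Fix $\eta\in(-P\psi_0,Q\psi_0)$. For every large $N$ there is $a_N>0$ such that, for $a<a_N$, the ring of $N$ cars with mean headway $2+2(\alpha-\beta)\eta/a$ carries a traveling wave with one jam. This wave is orbitally asymptotically stable if $\|\Gamma\|<1$, and linearly unstable if $\|\Gamma\|>1$.*

We first turn the equation for a front into a fixed point problem. Put

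$$\mu=a/c,\qquad G(x)=\mu e^{-\mu x}1_{x>0},\qquad k(x)=\int_x^{x+1}G .$$

Equation (1) gives $v=G*F(H,H(\cdot-1))$ and $cH'(z)=v(z+1)-v(z)$. It is therefore equivalent to

$$cH+K=\mathcal NH\equiv k*F(H,H(\cdot-1)), \tag{10}$$

where $K$ is a constant. Since $K=W(h_\pm)-ch_\pm$, the two members of a pair share $K$.

The backward reference makes $F$ decreasing in its second argument wherever $b>0$. Nevertheless $\mathcal N$ can preserve order. For a constant $b$, the kernel $k_b=(1-b)k-b\,k(\cdot-1)$ has mass $1-2b$ and decreases with $b$. It vanishes for $x\le-1$, and

$$k_b(x)=\begin{cases}(1-b)(1-e^{-\mu(x+1)}),&-1\le x\le0,\\ (1-b-\omega)e^{-\mu x}-b,&0\le x\le1,\\ \omega(1-e^{-\mu})e^{-\mu(x-1)},&x\ge1.\end{cases} \tag{11}$$

If $b\le1/(1+e^\mu)$, that is $\omega\ge0$, then $k_b\ge0$ everywhere and $k_b>0$ on $(-1,1)$. Now (2) gives the identity

$$\begin{aligned}(\mathcal NH_1-\mathcal NH_2)(z)=S\int&\big[(1-b(H_1(s-1)))\,k(z-s)-b(H_2(s+1))\,k(z-s-1)\big]\\&\times\big[u(H_1(s))-u(H_2(s))\big]\,ds .\end{aligned} \tag{12}$$

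The first bracket is at least $k_{b'}(z-s)$ whenever $b'$ bounds the two values of $b$ in it. We obtain the comparison principle:

*On functions with values in an interval where $b\le1/(1+e^{\mu})$, $H_1\ge H_2$ implies $\mathcal NH_1\ge\mathcal NH_2$.*

The exponential memory of the car thus absorbs the negative backward response. A related device for delay equations is the exponential ordering of Smith and Thieme [9].

Next we construct single fronts. The tools are familiar from bistable equations: a problem on a finite interval [10], sliding [11], and counter-propagation at the middle state [12].

For $0<c<c_0$, the function $g(h)=W(h)-ch$ has a local minimum $K_1$ to the left of $h_c$ and a local maximum $K_2$ to its right. For $K\in[K_1,K_2]$, let $h_-(K)<h_c<h_+(K)$ be the extreme roots of $g=K$. Both decrease strictly with $K$. For $K_1<K<K_2$ there is one more root $h_0$, and $W'(h_0)>c$. Put

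$$I_c=[\underline h,\overline h]=[h_-(K_2),h_+(K_1)].$$

We call $(c,\mu)$ *admissible* if $b\le1/(1+e^\mu)$ on $I_c$.

**Lemma 1.** *Let $(c,\mu)$ be admissible and $K_1<K<K_2$. The following two nondecreasing functions with values in $I_c$ cannot both exist:*

- *a solution of (10) on $z>0$, with $H<h_0$ for $z<0$ and $H(+\infty)=h_0$;*
- *a solution of (10) on $z<0$, with $H>h_0$ for $z>0$ and $H(-\infty)=h_0$.*

*Proof.* Put $\phi=|H-h_0|$ and apply (12) to $H$ and the constant $h_0$. Where $H\to h_0$, the linearized kernel divided by $c$ has mass $W'(h_0)/c>1$. Truncating this kernel and lowering it slightly, we find a compactly supported $j\ge0$, of mass $m>1$, such that $\phi\ge j*\phi$ far out on the half-line. The same $j$ serves for both functions. Let $\bar x$ be its center of mass.

Suppose $\bar x\ge0$, and take the first function. Integrating the inequality over long intervals shows that $(m-1)\int\phi$ stays bounded, so $\phi$ is integrable at $+\infty$. The function $\phi_1(z)=\int_z^\infty\phi$ is convex and nonincreasing. By Jensen's inequality, for large $z$,

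$$\phi_1(z)\ge (j*\phi_1)(z)\ge m\phi_1(z-\bar x)\ge m\phi_1(z).$$

Hence $z_1=\sup\{z:\phi(z)>0\}$ is finite, and $z_1\ge0$. But the kernel in (12) is positive on $(-1,1)$, so $\phi(z_1+\frac12)>0$, a contradiction. If $\bar x\le0$, the mirror argument excludes the second function. ∎

**Lemma 2.** *For admissible $(c,\mu)$ there is exactly one $K=K^\uparrow(c,\mu)\in[K_1,K_2]$ for which (10) has a monotone kink joining $h_-(K)$ and $h_+(K)$. Likewise there is exactly one $K^\downarrow(c,\mu)$ for a monotone antikink. Both are continuous in $(c,\mu)$.*

*Proof.* No step depends on the orientation of $z$, so we treat the kink.

Choose a continuous path $(K,l,r)(\theta)$, $0\le\theta\le3$, starting from $(K_2,\underline h,\underline h)$. First raise $r$ to $\overline h$, then lower $K$ to $K_1$, and finally raise $l$ to $\overline h$. Along the path, $l\le r$ and $g(l)\ge K\ge g(r)$.

Let $H:[-L,L]\to I_c$ be continuous and nondecreasing. Truncate its values to $[l,r]$, and extend it by $l$ on the left and by $r$ on the right. Call the result $\hat H$. By comparison, $(\mathcal N\hat H-K)/c$ is nondecreasing and has values in $[l,r]$. It is uniformly Lipschitz, because $k'\in L^1$. Schauder's theorem gives a fixed point of the map

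$$H\mapsto(\mathcal N\hat H-K)/c,\qquad \theta\mapsto\text{the point of }[0,3]\text{ nearest to }\theta+h_c-H(0).$$

At a fixed point the truncation is inactive. The value $\theta=0$ would force $H\equiv\underline h<h_c$, so it is not fixed. Neither is $\theta=3$. Hence $H(0)=h_c$.

Let $L\to\infty$ along a subsequence. We obtain $K$ and a nondecreasing solution $H$ on the line with $H(0)=h_c$. Its limits are roots of $g=K$. If $K$ equals $K_1$ or $K_2$, they must be $h_\pm(K)$.

Otherwise $l=\underline h$ and $r=\overline h$ for large $L$. Fix a small $\delta>0$, and let $z_L^\pm\in[-L,L]$ be the points where $\hat H_L$ passes $h_0\pm\delta$. If $z_L^+-z_L^-$ were unbounded, translation by $z^-_L$ and by $z_L^+$ would produce, by Helly's theorem, the two functions of Lemma 1. Thus $z_L^+-z_L^-$ is bounded. Then neither limit of $H$ can be $h_0$, and $H$ is the required kink.

For uniqueness, let $H$ and $\tilde H$ be kinks with $\tilde K<K$. Both limits of $\tilde H$ exceed the corresponding limits of $H$. Hence $\tilde H(\cdot+s)\ge H$ for large $s$, and this fails for very negative $s$. At the least such $s$ the graphs touch at a finite point. There (10) and comparison give $\tilde K\ge K$, a contradiction.

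Finally, the compactness argument above also applies to kinks with convergent parameters $(c,\mu)$, normalized by $H(0)=h_c$. Together with uniqueness it gives continuity. ∎

A pair is a zero of $K^\uparrow-K^\downarrow$. To find the sign of this difference we use an identity which takes the place of the equal-area rule. For a monotone front put

$$y=u(H),\qquad w=|y'|,\qquad d(z)=y(z+1)-y(z).$$

Applying $1+\mu^{-1}\partial_z$ to (10) gives

$$cH+K+\frac c\mu H'=\int_{z-1}^zF(H(s+1),H(s))\,ds .$$

Multiply by $y'$ and integrate. The right side becomes $\int F(H(s+1),H(s))\,d(s)\,ds$. Regard $W$ as a quadratic function of $y$. Then $F(H(s+1),H(s))$ exceeds the mean of $W$ between $y(s)$ and $y(s+1)$ by $Sd/2+\gamma d^2/3$. Therefore

$$\mathcal E\equiv\int\Big(\frac S2d^2+\frac\gamma3d^3\Big)dz-\frac c\mu\int H'y'\,dz=\pm\int_{h_-}^{h_+}(K-g(h))\,u'(h)\,dh, \tag{13}$$

with $+$ for a kink and $-$ for an antikink. For $h_\pm=h_\pm(K)$, the last integral has $K$-derivative $u(h_+)-u(h_-)>0$. Consequently, *if $\mathcal E$ has the same strict sign on both fronts of Lemma 2, then $K^\uparrow-K^\downarrow$ has that sign.*

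To estimate $\mathcal E$, we differentiate (10):

$$cH'=S\,G*\big[(1-b(H))\,d-b(H)\,d(\cdot-1)\big]. \tag{14}$$

Since $d$ has one sign and $G*|d|=k*w$, bounds $b_1\le b(H)\le b_2$ imply

$$S\,k_{b_2}*w\le c|H'|\le S\,k_{b_1}*w . \tag{15}$$

**Lemma 3.** *Under (6), every monotone front with $\mu=\mu_*$ has $\mathcal E>0$.*

*Proof.* Write $b=b_-$. Let $R(x)=\int w(z)w(z-x)\,dz$, which is even and nonnegative, and let $\Lambda(x)=\max(1-|x|,0)$. By (15), $c\int H'y'\le S\int Rk_b$. For every integer $j$,

$$\int R(x)\Lambda(x-j)\,dx=\int d(z)d(z+j)\,dz\le\|d\|_2^2 ,$$

with equality at $j=0$.

Compare $k_b$ with its linear interpolant $\sum_jk_b(j)\Lambda(x-j)$. The coefficients are nonnegative and add up to $1-2b$. So the interpolant contributes at most $(1-2b)\|d\|_2^2$. For $x\ge1$ the kernel is convex and lies below the interpolant. By (11), the remaining difference contributes

$$\int_0^1R(x)\big\{(1-b)[\Delta(1-x)-\Delta(x)]+\omega\Delta(x)\big\}dx,\qquad \Delta(x)=1-e^{-\mu x}-x(1-e^{-\mu}).$$

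Clearly $\Delta(x)\le1-x$. With $m=\mu/2$ and $t=2x-1$,

$$\Delta(1-x)-\Delta(x)=2e^{-m}(t\sinh m-\sinh mt).$$

This is nonpositive for $t\le0$. For $t\ge0$, expand in powers of $m$ and use $1-t^{2j}\le j(1-t^2)$. We get the bound

$$e^{-m}(m\cosh m-\sinh m)\,t(1-t^2)\le\tfrac12e^{-m}(m\cosh m-\sinh m)\,x=\chi x .$$

Finally, $\int_0^1Rx\,dx\le\|d\|_2^2$ and $\int_0^1R(1-x)\,dx=\frac12\|d\|_2^2$. Altogether $\int Rk_b\le\Theta(\mu,b)\|d\|_2^2$. Since $\gamma|d|\le S(b_+-b_-)$,

$$\mathcal E\ge S\Big[\frac12-\frac{b_+-b_-}3-\frac{\Theta(\mu_*,b_-)}{\mu_*}\Big]\|d\|_2^2>0 .\qquad∎$$

**Lemma 4.** *Let $(c,\mu)$ be admissible, with $c\to c_0$ and $\mu\to\bar\mu>0$. For both fronts of Lemma 2,*

$$\frac{\mathcal E}{S\|w\|_2^2}\to\frac12\Big(1-\frac{\mu_c}{\bar\mu}\Big).$$

*Proof.* The interval $I_c$ shrinks to $h_c$. Write $b_c=b(h_c)$. Then $c|H'|=[S(1-2b_c)+o(1)]\,w$ uniformly. By (15),

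$$\|k_{b_c}*w-(1-2b_c)w\|_2=o(\|w\|_2),$$

where the kernel is taken at $\bar\mu$. This kernel is nonnegative, so its Fourier transform equals $1-2b_c$ only at the origin. The transform also vanishes at infinity. Hence $|\hat w|^2/\|w\|_2^2$ concentrates at the origin, and $\|d\|_2/\|w\|_2\to1$. Since $d\to0$ uniformly, the claim follows from (13). ∎

We can now prove Theorem 1. Assume (6) and fix $0<a<a_c$. Condition (6) implies $\mu_*>2(1-2b_-)\ge\mu_c$, so $a/\mu_*<c_0$. All points $(c,a/c)$ with $a/\mu_*\le c<c_0$ are admissible. At $c=a/\mu_*$ we have $K^\uparrow>K^\downarrow$ by Lemma 3. As $c\to c_0$, $\mu$ tends to $a/c_0<\mu_c$, so $K^\uparrow<K^\downarrow$ by Lemma 4. The intermediate value theorem gives a pair.

Let us verify (6) in the stated cases. For $\gamma=0$ and $\beta>0$, take $\mu_*=2m=\log(\alpha/\beta)$. Then $\omega=0$, and

$$\Theta=\tanh m+\tfrac14(m-\tanh m)<m ,$$

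which is (6). For small $\gamma$, define $\mu_*$ by $b_+=1/(1+e^{\mu_*})$ and use continuity.

For the HN model with $f_0\le1/24$, take $\mu_*=5/2$. Then

$$\frac{b_+}{1-b_+}=f_0(1+\tanh2)<0.0819<e^{-5/2}.$$

Moreover $-0.0015\le b_-\le0$ and $b_+-b_-\le1/12$. The left side of the second inequality in (6) is below $1.16$, and the right side exceeds $1.18$. The case $f_0=0$, together with continuity, covers $\beta=0$. This proves (i).

For (iii), note that $\mu_c<\log[(1-b_c)/b_c]$ when $b_c>0$, because $\tanh x<x$. When $b_c\le0$ the inequality $b_c<1/(1+e^\mu)$ is automatic. Thus a fixed interval around $\mu_c$ is admissible for $c$ near $c_0$. By Lemma 4, $K^\uparrow-K^\downarrow$ changes sign in this interval, and its zeros tend to $\mu_c$. Hence $a=\mu c\to a_c$.

For (ii), let $\gamma=0$ and take any monotone pair. Now $b=\beta/S$ is constant, and (15) is an equality. We distinguish two cases.

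Suppose first that $\omega<0$. Then $k_b<0$ for $x\ge1$. On $[0,1]$ put $\varphi(x)=k_b(x)+k_b(-x)$. By (11), $-\varphi'$ is convex, equals $\mu$ at $0$, and equals $\mu[1+k_b(1)]<\mu$ at $1$. Also $\varphi(1)<0$. Hence $\varphi(x)<\mu(1-x)$, which gives $\int Rk_b<\frac\mu2\|d\|_2^2$. So $\mathcal E>0$ for both fronts. This is impossible, since by (13) the two values of $\mathcal E$ are opposite.

Thus $\omega\ge0$. We use a convexity argument of Zames–Falb type [13]. Since $u'\le1$, there is a convex $\Phi$ with $H=y+\Phi'(y)$. Multiply

$$\frac c\mu H''+cH'=\alpha[y(z+1)-y(z)]+\beta[y(z-1)-y(z)]$$

by $H$, and use $\Phi'(y)(\tilde y-y)\le\Phi(\tilde y)-\Phi(y)$. Integration gives

$$\frac S2\|d\|_2^2-\frac c\mu\|H'\|_2^2\le\Big[(\alpha-\beta)\Big(\Phi(y)+\frac{y^2}2\Big)-\frac{cH^2}2\Big]_{-\infty}^{\infty}.$$

The right side takes opposite values on the two fronts, so it is nonpositive for one of them. On the other hand, by (14), $cH'$ is the convolution of $d$ with $\alpha G-\beta G(\cdot-1)$. This kernel is nonnegative and has mass $\alpha-\beta$. Plancherel's theorem gives $c\|H'\|_2<(\alpha-\beta)\|d\|_2$. Therefore $S/2<(\alpha-\beta)^2/(c\mu)$, which says $a<a_c$. Theorem 1 is proved.

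We turn to small $a$, where order need not be preserved. Put $\varepsilon=a/[2(\alpha-\beta)]$ and $s=at$. Let $X_n=\varepsilon[x_n-2n-W(-\infty)t]$ and $Y_n=X_{n+1}-X_n$. Then

$$X_n''+X_n'=f\big(\sigma(Y_n/\varepsilon),\sigma(Y_{n-1}/\varepsilon)\big),\qquad \sigma=\tfrac12(1+\tanh), \tag{16}$$

where $f$ is bilinear, with

$$f(0,0)=0,\qquad f(1,0)=P,\qquad f(1,1)=1,\qquad f(0,1)=1-Q.$$

A traveling wave $Y_n=Y(s+n\mu)$ satisfies

$$Y(s)=\int_s^{s+\mu}v-C,\qquad v'+v=f\big(\sigma(Y(s)/\varepsilon),\sigma(Y(s-\mu)/\varepsilon)\big), \tag{17}$$

with $v$ bounded and $C$ constant.

At $\varepsilon=0$ the function $\sigma$ becomes a step, and (17) can be solved as in [6]. For a kink with $Y(0)=0$, the force equals $0$, $P$ and $1$ on $s<0$, $0<s<\mu$ and $s>\mu$ respectively. Thus $C=P\psi(\mu)$, and the limits of $Y$ are $-P\psi$ and $\mu-P\psi$.

The slope $Y'=v(s+\mu)-v(s)$ vanishes for $s\le-\mu$ and is positive on $(-\mu,0]$. It is affine in $e^{-s}$ on $[0,\mu]$. For $s\ge\mu$ it has the sign of $1-P(1-e^{-\mu})$, which is the sign of $e^{-\mu}-p$. So $Y$ is monotone if $p\le e^{-\mu}$, and otherwise it has one maximum above its limit. In either case $Y$ has the sign of $s$ when $\mu$ is near $\mu_0$.

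The antikink is obtained by replacing $(v,Y,P)$ by $(1-v,-Y,Q)$. It has $C=\mu-Q\psi(\mu)$. The two constants agree at $\mu=\mu_0$. They cross transversally there, because $\psi(\mu)<\mu(1-e^{-\mu})$ implies

$$(P+Q)(1-e^{-\mu_0})>1. \tag{18}$$

To pass to $\varepsilon>0$, fix a small closed interval $J$ around $\mu_0$. Let $\mathcal C$ be the set of functions which are bounded by $M$, have Lipschitz constant at most $M$, and satisfy

$$\operatorname{sgn}(s)\,Y(s)\ge\kappa\min(|s|,1),\qquad Y(0)=0.$$

Choose $M$ large and $\kappa$ small, so that for $\mu\in J$ the step kinks and the negatives of the step antikinks satisfy these bounds with $M/2$ and $2\kappa$. The set $\mathcal C$ is convex, and compact under locally uniform convergence.

Given $(Y^\uparrow,Y^\downarrow,\mu)\in\mathcal C\times(-\mathcal C)\times J$, compute $v$ for each profile from (17), and put $C^{\uparrow,\downarrow}=\int_0^\mu v$. Replace each profile by $\int_s^{s+\mu}v-C^{\uparrow,\downarrow}$. Replace $\mu$ by the point of $J$ nearest to $\mu-C^\uparrow+C^\downarrow$.

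As $\varepsilon\to0$, the new profiles and their derivatives converge uniformly to those of the step fronts, uniformly over the set. So for small $\varepsilon$ the set is mapped into itself, and the Schauder–Tychonoff theorem gives a fixed point. By (18), its $\mu$ is not an endpoint of $J$. Hence $C^\uparrow=C^\downarrow$, and $\mu\to\mu_0$.

Where $|Y|\ge\kappa$, the force has Lipschitz constant $o(1)$. At each end of the line, (17) therefore bounds $\limsup Y-\liminf Y$ by $o(1)$ times itself, so the limits exist. They solve $Y+C=\mu f(\sigma(Y/\varepsilon),\sigma(Y/\varepsilon))$, which has at most one root in each of the regions $\pm Y\ge\kappa$. The two fronts thus form a pair.

Uniform convergence gives (9) and the overshoot. Since $a_n(h)=O(e^{-2|h-2|})$, both plateaus are linearly stable. This proves Theorem 2(i).

Now consider the ring, first at $\varepsilon=0$. We seek a profile of period $T=N\mu$ which is positive on $(0,T_1)$ and negative on $(T_1,T)$. The force takes the successive values $P,1,1-Q,0$. Put

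$$T_2=T-T_1,\qquad\rho=1-e^{-\mu},\qquad\nu_0=v(0),\qquad\nu_1=1-v(T_1).$$

The conditions $Y(0)=Y(T_1)=0$ and the prescribed mean $\eta$ of $Y$ read

$$C=P\psi+\rho\nu_0=\mu-Q\psi-\rho\nu_1,\qquad \eta=\mu\Big(\frac{T_1}T+\frac{P-Q}N\Big)-C .$$

The numbers $\nu_0,\nu_1$ are exponentially small in $N$ when $T_1/T$ stays away from $0$ and $1$. By (18), the limiting equations have the nondegenerate solution $\mu=\mu_0$, $T_1/T=(\eta+P\psi_0)/\mu_0\in(0,1)$. Brouwer's theorem gives a nearby solution for large $N$. Its profile is $C^1$-close to the kink and to the antikink on the corresponding halves of the period. It therefore has the assumed signs and two transversal zeros.

Let $\mathcal M$ be the map which evolves the ring for time $\mu$ and then relabels car $n-1$ as car $n$. We start at a time when no $Y_n$ vanishes. The wave is a fixed point of $\mathcal M$, up to a translation of all cars, and $\mathcal M^N$ is its period map.

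A perturbation $\xi_n$ of the positions obeys $\xi_n''+\xi_n'=0$ between zeros of the headways. A zero of $Y_n$ is advanced by $(\xi_{n+1}-\xi_n)/Y_n'$. Each car whose force jumps at that moment receives a velocity kick equal to the jump times the advance. Only two zeros occur in time $\mu$. Hence the eigenvalues of the derivative $\mathcal M'$ satisfy $|\lambda|<R_0$, with $R_0$ independent of $N$.

An eigenvector with $\lambda\ne0$ corresponds to

$$\xi_n(s)=\lambda^{-n}\xi(s+n\mu),\qquad \xi(s+T)=\lambda^N\xi(s).$$

Let $A$ and $B$ be the advances of the zeros of $Y_0$ at $0$ and $T_1$. The kicks on car $0$ at the times $0,\mu,T_1,T_1+\mu$ are $PA$, $-Pp\lambda A$, $-QB$ and $Qq\lambda B$. Let $(\zeta_0,r_0)$ and $(\zeta_1,r_1)$ be the values of $(\xi+\xi',\xi')$ just before $0$ and $T_1$. Using $Y'(0)=\rho(P-\nu_0)$ and $Y'(T_1)=-\rho(Q-\nu_1)$, we find that the eigenvalue problem is equivalent to

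$$\begin{aligned}
&\zeta_1=\zeta_0+(1-p\lambda)PA, &&\zeta_0=\lambda^{-N}[\zeta_1-(1-q\lambda)QB],\\
&r_1=e^{-T_1}[r_0+(1-p\lambda e^\mu)PA], &&r_0=\lambda^{-N}e^{-T_2}[r_1-(1-q\lambda e^\mu)QB],
\end{aligned} \tag{19}$$

$$\begin{aligned}
(1-\lambda)(\zeta_0+\rho PA)+(\lambda-e^{-\mu})r_0+\lambda\rho\nu_0A&=0,\\
(1-\lambda)(\zeta_1-\rho QB)+(\lambda-e^{-\mu})r_1-\lambda\rho\nu_1B&=0 .
\end{aligned} \tag{20}$$

On the annulus $e^{-1/N}\le|\lambda|\le R_0+1$ all coefficients are uniformly bounded. Dropping $e^{-T_1}$, $e^{-T_2}$, $\nu_0$ and $\nu_1$ therefore changes the determinant of these six equations by an exponentially small amount. After normalization, the remaining determinant is

$$(1-\lambda)^2\big[1-\lambda^{-N}\rho^{-2}(p\lambda-e^{-\mu})(q\lambda-e^{-\mu})\big].$$

Translations in space and time give two independent solutions of the full system at $\lambda=1$. So the full determinant also has the form $(1-\lambda)^2D(\lambda)$ with $D$ analytic. On the boundary of the annulus, $|1-\lambda|^{-2}=O(N^2)$. The maximum principle gives

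$$D(\lambda)=1-\lambda^{-N}\Gamma(\lambda)+o(1) \tag{21}$$

uniformly on the annulus as $N\to\infty$.

By (18), $\Gamma(1)=1-[(P+Q)\rho-1]/(PQ\rho^2)<1$, with $\rho$ taken at $\mu_0$. Hence $D(1)\neq0$. A third eigenvector at $\lambda=1$ would force a triple zero of the determinant. So would a Jordan chain, since it solves (19)–(20) to first order in $\lambda-1$. Thus the eigenvalue $1$ has algebraic multiplicity two.

If $\|\Gamma\|<1$, then $|\lambda^{-N}\Gamma(\lambda)|\le\|\Gamma\|$ for $|\lambda|\ge1$. By (21), all other eigenvalues lie strictly inside the unit circle.

If $\|\Gamma\|>1$, choose $\lambda_*$ on the unit circle with $|\Gamma(\lambda_*)|>1$, and $N$th roots of unity $\lambda_N\to\lambda_*$. Then $D(\lambda_Ne^{z/N})\to1-e^{-z}\Gamma(\lambda_*)$ locally uniformly for $\operatorname{Re}z>0$. Hurwitz's theorem gives an eigenvalue with $|\lambda|>1$.

It remains to restore $\varepsilon>0$ at fixed $N$. Take $\varepsilon\to0$ and initial data converging to a point near the wave. The accelerations are bounded, so the solutions of (16) converge in $C^1$ to the step solution. Its zeros are transversal, and neighboring headways never vanish together. The coefficients $\varepsilon^{-1}\sigma'(Y_n/\varepsilon)\,ds$ of the variational equation thus have bounded mass. They converge weakly to point masses $1/|Y_n'|$ at these zeros.

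For the positions $\xi_n$, the variational equation is a Volterra equation with the continuous kernel $1-e^{-(s-s')}$. By Gronwall's inequality and the Arzelà–Ascoli theorem, its solutions converge to those given by the kicks above. Hence $\mathcal M$ converges in $C^1$ near the wave, jointly in the state and in $\mu$.

We now use as variables the velocities and the headways with their sum fixed. This removes the spatial translation, so the eigenvalue $1$ is simple. On a hyperplane transversal to the orbit, and with $\mu$ as an additional unknown, the fixed point equation has an invertible derivative. The wave therefore persists for small $\varepsilon$. One eigenvalue remains at $1$ and the others converge. The standard stability theorem for periodic orbits completes the proof of Theorem 2.

Let us evaluate the criterion. For the additive model, $p=q=\beta/\alpha$ and $1+p=2(1-e^{-\mu_0})/\mu_0$. Here $\|\Gamma\|=\Gamma(-1)$, which exceeds one exactly when $\mu_0<1$. The jam of Theorem 2(ii) is thus stable for $\beta/\alpha<1-2/e$ and unstable for $\beta/\alpha>1-2/e$. Looking backward lowers $a_c$, but it can destabilize the developed jam.

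For the HN model,

$$p=\frac{f_0(1+\tanh2)}{1+2f_0},\qquad q=-f_0(1-\tanh2).$$

The bound $\|\Gamma\|\le(p+e^{-\mu_0})(|q|+e^{-\mu_0})/(1-e^{-\mu_0})^2$ increases with $f_0$. At $f_0=0.45$, (7) gives $\mu_0>0.93$, and the bound is below $0.97$. The jam is therefore stable for all $f_0\le0.45$.

At $f_0=f_*$ we find $0.88<\mu_0<0.89$, $p>0.4954$ and $|q|<0.0184$. Hence $p>e^{-\mu_0}$, and

$$\Gamma(-1)>\frac{0.9060\times0.3922}{0.5894^2}>1.02 .$$

For the parameter of [1], the kink overshoots and the jam is unstable to a mode which nearly alternates from car to car. The amplification takes place in the two interfaces, since both phases are linearly stable.

We add two comments on the scope of these results. First, (9) gives negative jam headways as $a\to0$, as in the OV model. If $u$ is replaced by $\tanh[(h-2)/\ell]$, rescaling replaces $a$ by $a\ell$. Theorem 2 then applies at fixed $a$ as $\ell\to0$, and the plateau headways are positive when $a>(\alpha+\gamma)\psi_0$.

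Second, the bound $f_0\le1/24$ is only sufficient. For larger $f_0$, including $f_*$, we have constructed pairs near the critical point and at small $a$, but not at intermediate sensitivities. The overshoot shows that a comparison principle cannot cover the whole range there. We have not proved stability of the fronts of Theorem 1, and in Theorem 2(ii) the bound $a_N$ depends on $N$.

In summary, the coexistence of two phases found formally in [1] near the critical point extends rigorously to every $0<a<a_c$ under the explicit condition (6). For additive backward reference this range is exact for monotone pairs. At small sensitivity the coexisting headways are given by (9), and the stability of the jam is decided by the quadratic (8).

&nbsp;

[1] H. Hayakawa and K. Nakanishi, *Nonequilibrium phase separation in traffic flows*, arXiv:patt-sol/9707002 (1997).

[2] M. Bando, K. Hasebe, A. Nakayama, A. Shibata and Y. Sugiyama, Phys. Rev. E **51**, 1035 (1995).

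[3] A. Nakayama, Y. Sugiyama and K. Hasebe, Phys. Rev. E **65**, 016112 (2001).

[4] T. S. Komatsu and S. Sasa, Phys. Rev. E **52**, 5574 (1995).

[5] H. Hayakawa and K. Nakanishi, Phys. Rev. E **57**, 3839 (1998); *Universal behaviors in granular flows and traffic flows*, arXiv:cond-mat/9802131.

[6] Y. Sugiyama and H. Yamada, Phys. Rev. E **55**, 7749 (1997).

[7] K. Ikeda and T. Miyaji, *Rigorous construction of stop-and-go waves in the optimal velocity model via a difference-differential equation*, arXiv:2605.15629 (2026).

[8] K. Ikeda, T. Kan and T. Ogawa, *Existence of traveling wave solutions in continuous OV models*, arXiv:2406.13293 (2024).

[9] H. L. Smith and H. R. Thieme, J. Math. Anal. Appl. **150**, 289 (1990).

[10] H. Berestycki, B. Nicolaenko and B. Scheurer, SIAM J. Math. Anal. **16**, 1207 (1985).

[11] X. Chen, Adv. Differential Equations **2**, 125 (1997).

[12] J. Fang and X.-Q. Zhao, J. Eur. Math. Soc. **17**, 2243 (2015).

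[13] G. Zames and P. L. Falb, SIAM J. Control **6**, 89 (1968).
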